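\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Exp}{{\sf E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sequential multiple testing with prior information on the number of signals: optimality within a factor $1+O(\alpha+\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sequential testing of $K$ binary hypotheses on independent streams of i.i.d.\ observations, with familywise error probabilities of type I and type II at most $\alpha$ and $\beta$, and with prior information on the set of signals. We propose to stop when a certain norm of a vector of weighted likelihood ratios falls below one. For every test there is such a rule whose error probabilities are no larger and whose expected sample size, under all signal configurations at once, is larger by a factor of at most $1/(1-3(\alpha+\beta))$. This holds for every $K$, whenever $\alpha+\beta<1/3$, and without moment assumptions. Under moment conditions, keeping a fixed number of terms in the norm adds an amount bounded by any prescribed power of $1/|\log(\alpha+\beta)|$. Keeping one term gives the gap and gap-intersection rules of Song and Fellouris. For $K\ge3$ identical Gaussian streams and $\alpha=\beta$, the gap rule exceeds the minimax expected sample size by an amount of exact order $|\log\alpha|^{-1/2}$. Finally, for identical streams and any $\alpha=\beta$, every permutation-invariant test is matched within a factor $1+\varepsilon$ by one whose cost per observation is polynomial in $K/\varepsilon$.
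\end{abstract}

\section{Introduction}

When $K$ hypotheses are tested on data that arrive sequentially, the familywise error probabilities of both types can be kept below prescribed levels $\alpha$ and $\beta$ \citep{db,bs}. The question is then how many observations this takes. \citet{sf17} answered it to first order for independent i.i.d.\ streams. They proposed the gap rule for a known number of signals and the gap-intersection rule for known bounds on that number. Their main result is that, under every signal configuration, the expected sample size of these rules is optimal within a factor $1+o(1)$ as $\alpha,\beta\to0$ at arbitrary rates. They left open whether this holds to a higher order.

The first-order theory has since been extended to other error metrics \citep{sf19,hb} and to general prior information with several hypotheses per stream \citep{xing}. \citet{ls} proved, under a second-moment condition, that the excess expected sample size is $O(1)$ in several such problems, including that of a known number of signals. They also expanded the optimal expected sample size with a remainder of order $|\log\alpha|^{1/4+\epsilon}$.

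The sharpest related result comes from the classification problem. \citet{lorden} showed that a combination of one-sided likelihood ratio tests, of the type introduced by \citet{armitage}, is within $o(1)$ of optimal among the tests with no larger error probabilities. This requires second moments, a fixed number of hypotheses, and error probabilities of comparable logarithmic order; see \citet{bt} for a review. We know of no rate for this $o(1)$ term. Exactly optimal tests are characterized by dynamic programming \citep{novikov}, but the program changes with the error levels and its dimension grows with $K$.

The contributions of this work are as follows. First, we replace the maximum of likelihood ratios in the gap rule by a norm that does not depend on $\alpha$ or $\beta$. For every test $(T,d)$ that controls the two errors, some rule $(T^*,d^*)$ of this kind has no larger error probabilities and satisfies
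\[
\Exp_A[T^*]\le \frac{\Exp_A[T]}{1-3(\alpha+\beta)}\qquad\text{for every configuration }A .
\]
The constant does not depend on $K$, on the prior information or on the distributions (Theorem~\ref{th:norm}). For $\alpha=\beta$, the excess over the minimax expected sample size is thus $O(\alpha|\log\alpha|)$. Second, we show that rules which use only the $r$ largest likelihood ratios are optimal to any prescribed order in $1/|\log(\alpha+\beta)|$, with $r$ independent of $K$ (Theorem~\ref{th:local}). Third, we prove a lower bound for such rules, which gives the exact order by which the gap rule misses the minimax value (Theorem~\ref{th:sharp}). Fourth, we show that the norm can be evaluated accurately enough in time polynomial in $K$, and that for identical streams the factor above can be removed (Section~\ref{sec:poly}).

Three ideas are borrowed. The analysis of a multi-decision test through one-sided problems is due to \citet{lorden}. The norm is a ratio of the same form as the index of \citet{gittins}. The Monte Carlo scheme is that of \citet{bjkk}.

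Section~\ref{sec:form} states the problem and Section~\ref{sec:proc} defines the procedures. Section~\ref{sec:weights} explains how their weights are selected. Section~\ref{sec:opt} contains the optimality results, Section~\ref{sec:poly} the implementation, and Section~\ref{sec:concl} a discussion of what remains open. Two auxiliary lemmas are proved in an Appendix.

\section{Problem formulation}\label{sec:form}

We observe $K$ independent streams, indexed by $[K]=\{1,\dots,K\}$. The observations in stream $k$ are i.i.d., with density $f_1^k$ if the stream is a signal and $f_0^k$ otherwise. We write $\Pro_A$ and $\Exp_A$ when the set of signals is $A$. It is known that $A$ belongs to a class $\cP$ with at least two members. The main examples are
\[
\cP_{\ell,u}=\{A:\ell\le|A|\le u\},\quad 0\le\ell\le u\le K,\qquad\text{and}\qquad \cP_m=\cP_{m,m}.
\]

A \emph{test} $(T,d)$ consists of a stopping time $T\ge1$, almost surely finite under every $A\in\cP$, and a set $d\subset[K]$ of declared signals, determined at time $T$. Auxiliary randomization is allowed. Let
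\[
\Delta_{\alpha,\beta}(\cP)=\bigl\{(T,d):\Pro_A(d\setminus A\ne\emptyset)\le\alpha,\ \Pro_A(A\setminus d\ne\emptyset)\le\beta\ \text{ for all }A\in\cP\bigr\}.
\]
We set $\gamma=\alpha+\beta$ and assume $\gamma<1/3$, except in Theorem~\ref{th:exact} and Corollary~\ref{cor:poly}. For distinct $A,C\in\cP$, every test in this class satisfies $\Pro_C(d=A)\le a_{A,C}$, where $a_{A,C}$ equals $\alpha$ if $C\subset A$, $\beta$ if $C\supset A$, and $\alpha\wedge\beta$ otherwise.

A test can favor one configuration by spending on it the error probability allowed under the others. We therefore state optimality in the form used by \citet{ww} and \citet{lorden}. A \emph{budget} is a nonnegative array $p=(p_{A,C})$, indexed by the ordered pairs of distinct members of $\cP$, such that for every $C$
\[
\sum_{A:\,A\setminus C\ne\emptyset}p_{A,C}\le\alpha,\qquad \sum_{A:\,C\setminus A\ne\emptyset}p_{A,C}\le\beta .
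\]
Let $\Delta(p)$ consist of the tests in $\Delta_{\alpha,\beta}(\cP)$ with $\Pro_C(d=A)\le p_{A,C}$ for all pairs. Every test in $\Delta_{\alpha,\beta}(\cP)$ belongs to $\Delta(p)$ for its own budget $p_{A,C}=\Pro_C(d=A)$. Under the assumption below this budget is positive, because $\Pro_A(d=A)\ge1-\gamma$. A result for all positive budgets thus covers the pointwise, minimax and Bayes criteria.

\subsection{Assumptions and notation}

Our only standing assumption is that $f_0^k$ and $f_1^k$ define distinct, mutually absolutely continuous laws. Then $\rho:=\max_k\int(f_0^kf_1^k)^{1/2}<1$. The letters $B,B_0,B_1$ denote constants that depend only on $\rho$. The letter $M$ denotes constants that may also depend on $K$, the distributions and the orders $r,s$ introduced below, but not on $\alpha$, $\beta$ or the budget. Both $B$ and $M$ may change from line to line. The streams are \emph{identical} if $f_0^k,f_1^k$ do not depend on $k$, and \emph{invariant} means invariant under relabeling of the streams.

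Let $\lambda^k(n)$ be the log-likelihood ratio of $f_1^k$ against $f_0^k$ after $n$ observations. Given $A$, put $Y^k=\lambda^k$ for $k\in A$ and $Y^k=-\lambda^k$ for $k\notin A$. The likelihood ratio of $\Pro_C$ against $\Pro_A$ at time $n$ is
\[
Z_n^{A,C}=\exp\Bigl\{-\sum_{k\in A\triangle C}Y^k(n)\Bigr\}.
\]
For every stopping time $\tau$ and every event $\Gamma\subset\{\tau<\infty\}$ determined at time $\tau$,
\begin{equation}\label{wald}
\Pro_C(\Gamma)=\Exp_A[Z_\tau^{A,C};\Gamma].
\end{equation}
Markov's inequality for $e^{-Y^k(n)/2}$ gives
\begin{equation}\label{chernoff}
\Pro_A(Y^k(n)\le x)\le e^{x/2}\rho^n .
\end{equation}
Hence, for $x\ge0$, the time $\sigma_x=\inf\{n\ge1:Y^k(n)\ge x\text{ for all }k\}$ satisfies
\begin{equation}\label{sigma}
\Exp_A[\sigma_x]\le B(1+x+\log K),\qquad Z^{A,C}_{\sigma_x}\le e^{-x}\quad\text{for all }C\ne A.
\end{equation}

Vectors $z$ are indexed by $C\in\cP\setminus\{A\}$ and are multiplied coordinatewise. We write $|z|=\sum_C|z_C|$ and $Z_n=(Z_n^{A,C})_C$, and we omit $A$ when it is fixed. Finally, $x^\pm=\max\{\pm x,0\}$.

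\section{Proposed sequential multiple testing procedures}\label{sec:proc}

\subsection{The norm rule}

Let $\cT_A$ be the set of stopping times $\tau\ge1$ with $\Exp_A[\tau]<\infty$, and define
\begin{equation}\label{norm}
\|z\|_A=\sup_{\tau\in\cT_A}\frac{\sum_C|z_C|\,\Pro_C(\tau=\infty)}{\Exp_A[\tau]} .
\end{equation}
Let $\cL_{A,C}$ be its value at the unit vector with index $C$. Take $k\in A\triangle C$ and $\tau=\inf\{n:Y^k(n)\ge1\}$. Then $\Pro_C(\tau<\infty)\le e^{-1}$ and $\Exp_A[\tau]\le B$, so $\cL_{A,C}\ge1/B_0$. Thus \eqref{norm} is a norm, nondecreasing in each $|z_C|$, and
\begin{equation}\label{sandwich}
\max_C\cL_{A,C}|z_C|\le\|z\|_A\le|z| .
\end{equation}

Given weights $w_{A,C}\ge0$, let $w_A=(w_{A,C})_C$ and $W_n^A=(w_{A,C}Z_n^{A,C})_C$. The \emph{norm rule} has positive weights on all pairs. It stops at
\[
T^*=\inf\{n\ge1:\|W_n^A\|_A\le1\text{ for some }A\in\cP\}
\]
and declares such a set $A$. Here and below, ties are broken uniformly at random.

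\subsection{Local rules}

Let $\cP=\cP_{\ell,u}$. We call $C\in\cP$ a \emph{neighbor} of $A$ if it is obtained by adding one stream, by removing one stream or, when $|A|\in\{\ell,u\}$, by swapping a stream in $A$ with one outside. There are at most $K^2$ neighbors. They play the role of the minimal alternatives of \citet{xing}.

Every $C\ne A$ in $\cP$ is obtained from $A$ by such moves on disjoint sets of streams. If $\ell<|A|<u$, use additions and removals. Otherwise, form as many swaps as possible from $A\triangle C$; the remaining moves are additions if $|A|=\ell$ and removals if $|A|=u$. The corresponding neighbors $C_1,\dots,C_i$ satisfy
\begin{equation}\label{product}
Z_n^{A,C}=Z_n^{A,C_1}\cdots Z_n^{A,C_i}.
\end{equation}

Let $[z]_r$ retain the $r$ coordinates of $z\ge0$ with the largest values of $\cL_{A,C}z_C$, and set the others to zero. The \emph{local rule of order $r$} has positive weights only on pairs of neighbors, and uses $\|[W_n^A]_r\|_A$ in place of $\|W_n^A\|_A$.

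For $r=1$, it accepts $A$ when $-\log Z_n^{A,C}\ge c_{A,C}:=\log(\cL_{A,C}w_{A,C})$ for all neighbors $C$. On $\cP_m$, with a common threshold, this is the gap rule. On $\cP_{\ell,u}$, it is the gap-intersection rule with thresholds that may vary with the pair.

If all $c_{A,C}>0$, then by \eqref{product} a local rule can accept only the maximum likelihood set in $\cP$, which is found by sorting the $\lambda^k(n)$. The norm is then needed at one vector with at most $r$ nonzero coordinates. By Lemma~\ref{lem:one} below, the stopping region is that of an $r$-dimensional optimal stopping problem which involves at most $2r$ streams and does not depend on $\alpha$ or $\beta$.

\subsection{Error control}

A family of tests indexed measurably by the weights is called \emph{regular}, with constant $G\ge1$, if $d\in\cP$, $\Exp_A[T]<\infty$ for all $A\in\cP$, and every coordinate of $W_T^A$ is at most $G$ on $\{d=A\}$. By \eqref{wald}, such tests satisfy
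\begin{equation}\label{crude}
\Pro_C(d=A)\le G/w_{A,C}.
\end{equation}
The norm rule and the local rules are regular with $G=B_0$. This follows from \eqref{sandwich} and \eqref{sigma}, since they stop no later than $\sigma_x$ with $x=\log^+|w_A|$.

\section{Selection of the weights}\label{sec:weights}

\subsection{A one-sided problem}

For $z\ge0$ define
\[
v_A(z)=\inf_{\tau\in\cT_A}\Exp_A[\tau+|zZ_\tau|],\qquad V_A(z)=|z|\wedge v_A(z),\qquad h_A(z)=|z|-v_A(z).
\]
The dynamic programming equation for this optimal stopping problem \citep[Chapters 4 and 5]{crs} reads
\begin{equation}\label{bellman}
v(z)=1+\Exp_A[V(zZ_1)],\qquad\text{equivalently}\qquad h(z)=\Exp_A[h^+(zZ_1)]-1 .
\end{equation}

\begin{lemma}\label{lem:one}
Fix $A\in\cP$.
\begin{enumerate}
\item[(i)] $v$ is nondecreasing, $|v(z)-v(z')|\le|z-z'|$, and $1\le v(z)\le B(1+\log K+\log^+|z|)$.
\item[(ii)] $h$ is nondecreasing, $h(z)$ has the sign of $\|z\|-1$, and $|h(z)|\ge\bigl|\|z\|-1\bigr|$.
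\item[(iii)] For any weights and any test with $\Exp_A[T]<\infty$,
\begin{equation}\label{identity}
\Exp_A[T]+\sum_Cw_{A,C}\Pro_C(d=A)=v(w_A)+R_A-\Exp_A[V(W_T);d\ne A],
\end{equation}
where
\begin{equation}\label{R}
R_A=\Exp_A\Bigl[\sum_{n=1}^{T-1}h^-(W_n)+h^+(W_T)\ind\{d=A\}\Bigr].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Monotonicity and $v\ge1$ are clear. The Lipschitz bound follows from $\Exp_A[Z_\tau^C]\le1$, and the upper bound from the choice $\tau=\sigma_x$ with $x=\log^+|z|$.

(ii) Let $q_\tau$ be the ratio in \eqref{norm}. By \eqref{wald},
\[
h(z)=\sup_{\tau\in\cT_A}\Bigl\{\sum_Cz_C\Pro_C(\tau=\infty)-\Exp_A[\tau]\Bigr\}=\sup_{\tau\in\cT_A}(q_\tau-1)\Exp_A[\tau].
\]
So $h$ is nondecreasing. Since $\Exp_A[\tau]\ge1$, we get $h(z)\le\|z\|-1$ when $\|z\|\le1$, and $h(z)\ge\|z\|-1$ when $\|z\|>1$. By continuity, $h(z)=0$ when $\|z\|=1$.

(iii) We have $v-V=h^-$. So, by \eqref{bellman}, $n+V(W_n)-\sum_{i=1}^{n-1}h^-(W_i)$, $n\ge1$, is a martingale with mean $v(w_A)$. By (i) and $\Exp_A|W_n|=|w_A|$, the variables $V(W_n)$ are bounded in $L^2$. Hence $\Exp_A[V(W_n);T>n]\to0$. Optional stopping at $T\wedge n$ and monotone convergence give
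\[
\Exp_A[T+V(W_T)]=v(w_A)+\Exp_A\Bigl[\sum_{n=1}^{T-1}h^-(W_n)\Bigr].
\]
Add $\Exp_A[h^+(W_T);d=A]$ to both sides, and use $V(z)+h^+(z)=|z|$ and \eqref{wald}.
\end{proof}

\subsection{Calibration}

To allow discrete observations, we multiply each weight at time $0$ by $e^{\eta U}$. Here $\eta>0$ is arbitrarily small and the variables $U$ are independent and uniform on $[0,1]$. The quantity $R_A$ is then computed with the perturbed weights and averaged. Set
\[
\delta=\bigl(2(K+1)^4\gamma\bigr)^{1/3}.
\]

\begin{proposition}\label{prop:cal}
Consider a regular family, a budget $p$ that is positive on the pairs that carry weights, and $\zeta>0$.
\begin{enumerate}
\item[(a)] If all pairs carry weights, these can be chosen so that the test belongs to $\Delta(p)$ and, for every $A\in\cP$,
\begin{equation}\label{cal}
\Exp_A[T]\le v_A(w_A)-\sum_Cw_{A,C}\,p_{A,C}+R_A+\zeta .
\end{equation}
\item[(b)] If $\cP=\cP_{\ell,u}$, only pairs of neighbors carry weights, and $\delta\le1/2$, one can choose $w_{A,C}\in[G\delta/a_{A,C},\,4G/p_{A,C}]$ so that the test belongs to $\Delta_{\alpha,\beta}(\cP)$ and \eqref{cal} holds with $\zeta+2GK^2\delta$ in place of $\zeta$.
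\end{enumerate}
If the streams are identical and $\cP$, the family and the budget are invariant, the weights can be taken invariant.
\end{proposition}

\begin{proof}
In case (a), take targets $t=p$ and lower limits $\underline w_{A,C}=1\wedge\zeta/(2|\cP|)$. In case (b), take $t=(1-\delta)p$ and $\underline w_{A,C}=G\delta/a_{A,C}$. In both cases take upper limits $\overline w_{A,C}=4G/p_{A,C}$, and choose $\eta$ so that $(e^\eta-1)|\overline w_A|\le\zeta/2$ for all $A$.

Let $\pi_{A,C}(w)=\Pro_C(d=A)$ for the perturbed test. As a function of the logarithms of the weights, this is the convolution of a bounded function with a uniform density, so it is continuous. By Brouwer's theorem, the map that sends $w$ to the projection of $w+\pi(w)-t$ on the box $[\underline w,\overline w]$ has a fixed point $w$. By \eqref{crude}, $\pi_{A,C}<t_{A,C}$ whenever $w_{A,C}=\overline w_{A,C}$. Therefore, at the fixed point,
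\[
\pi_{A,C}\le t_{A,C},\quad\text{with equality unless }w_{A,C}=\underline w_{A,C}.
\]
In the invariant case, use one weight and one variable $U$ for each orbit of pairs.

Apply \eqref{identity} conditionally on the perturbation, drop its last term, and use Lemma~\ref{lem:one}(i). This gives
\[
\Exp_A[T]\le v_A(w_A)-\sum_Cw_{A,C}\,p_{A,C}+R_A+\frac\zeta2+\sum_Cw_{A,C}(p_{A,C}-\pi_{A,C}).
\]
In case (a), the last sum is at most $|\underline w_A|\le\zeta/2$, and $\pi\le p$ gives the error control. In case (b), a term of this sum is at most $G\delta$ if its weight is at the lower limit. Otherwise it equals $w_{A,C}\pi_{A,C}\delta/(1-\delta)\le2G\delta$. This proves both versions of \eqref{cal}.

It remains to check the error control in (b). Fix $C$. The sets $A$ of which $C$ is a neighbor contribute at most $(1-\delta)\alpha$ to the type I error under $\Pro_C$. For any other $A$ with $A\setminus C\ne\emptyset$, \eqref{product} holds with $i\ge2$. On $\{d=A\}$ each factor is at most $\gamma/\delta$, and a factor that removes a stream from $A$ is at most $\alpha/\delta$. Thus $\Pro_C(d=A)\le(\alpha/\delta)(\gamma/\delta)^{i-1}$. Given $C$ and $i$, there are at most $(K+1)^{2i}$ such sets $A$. As $(K+1)^2\gamma/\delta\le1/2$, their total contribution is at most $2(K+1)^4\gamma\alpha/\delta^2=\delta\alpha$. The type II error is handled in the same way.
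\end{proof}

\begin{remark}\label{rem:atoms}
If no $\lambda^k(1)$ has atoms, the norm rule and the local rules need no perturbation. Indeed, write the $Y^k(n)$ as strictly increasing functions of independent uniform variables. The norm of a nonzero subvector of $W_n^A$ decreases strictly when all these variables increase. The set where it equals one therefore meets each line parallel to $(1,\dots,1)$ at most once, and is null. Ties between the nonzero values $\cL_{A,C}W_n^{A,C}$ are also null. So $(T,d)$ is almost surely locally constant in $w$, and $\pi$ is continuous with $\eta=0$.
\end{remark}

\section{Optimality in the i.i.d.\ setup}\label{sec:opt}

\subsection{A lower bound on the optimal performance}

For an array $p$, define
\[
\Phi_A(p)=\sup_{z\ge0}\Bigl\{v_A(z)-\sum_Cz_C\,p_{A,C}\Bigr\},\qquad\text{and let}\qquad\kappa=\frac{1-\gamma}{(1-2\gamma)^2}<\frac1{1-3\gamma}.
\]

\begin{theorem}\label{th:lower}
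For every $(T,d)\in\Delta_{\alpha,\beta}(\cP)$, $A\in\cP$ and $z\ge0$,
\[
\kappa\,\Exp_A[T]\ge v_A(z)-\sum_Cz_C\Pro_C(d=A).
\]
In particular, $\kappa\,\Exp_A[T]\ge\Phi_A(p)$ for every test in $\Delta(p)$.
\end{theorem}

\begin{proof}
Assume $\Exp_A[T]<\infty$. Run the test repeatedly on fresh data. Score $+1$ when it declares $A$ and $-1$ otherwise. Let $\tau_j$ be the number of observations taken until the total score reaches $j$.

Under $\Pro_A$, the mean score of a run is at least $1-2\gamma$, so Wald's identity gives $\Exp_A[\tau_j]\le j\,\Exp_A[T]/(1-2\gamma)$. Under $\Pro_C$, a run scores $+1$ with probability $q=\Pro_C(d=A)\le\gamma$. The gambler's ruin formula gives $\Pro_C(\tau_j<\infty)=x^j$ with $x=q/(1-q)$.

Let $\tau$ equal $\tau_2$ with probability $\theta=\gamma/(1-2\gamma)$, and $\tau_1$ otherwise. Then $\Exp_A[\tau]\le\kappa\,\Exp_A[T]$. Since $1-x\ge1-2\gamma$, we have $\theta(1-x)\ge\gamma\ge q$, and so
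\[
\Pro_C(\tau<\infty)=x\{1-\theta(1-x)\}\le x(1-q)=q .
\]
Finally, $v_A(z)\le\Exp_A[\tau]+\sum_Cz_C\Pro_C(\tau<\infty)$ by \eqref{wald}.
\end{proof}

\subsection{Optimality of the proposed schemes}

\subsubsection{The norm rule}

\begin{theorem}\label{th:norm}
Let $\cP$ be any class and let $\alpha+\beta<1/3$. For every positive budget $p$, the weights of the norm rule can be chosen so that $(T^*,d^*)\in\Delta(p)$ and
\[
\Exp_A[T^*]\le\frac1{1-3(\alpha+\beta)}\,\inf_{(T,d)\in\Delta(p)}\Exp_A[T]\qquad\text{for every }A\in\cP .
\]
In particular, every test in $\Delta_{\alpha,\beta}(\cP)$ is matched within this factor, under all configurations at once, by a norm rule in the same class. Moreover,
\begin{equation}\label{pointwise}
\bigl(1-3(\alpha+\beta)\bigr)\Phi_A(a)\le\inf_{(T,d)\in\Delta_{\alpha,\beta}(\cP)}\Exp_A[T]\le\Phi_A(a).
\end{equation}
\end{theorem}

\begin{proof}
We have $\|W_n^A\|_A>1$ for $1\le n<T^*$, and $\|W_{T^*}^A\|_A\le1$ on $\{d^*=A\}$. So $R_A=0$ by Lemma~\ref{lem:one}(ii), and Proposition~\ref{prop:cal}(a) gives $\Exp_A[T^*]\le\Phi_A(p)+\zeta$. Take $\zeta=(1-3\gamma)^{-1}-\kappa$, and apply Theorem~\ref{th:lower} and $T\ge1$.

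The lower bound in \eqref{pointwise} follows from Theorem~\ref{th:lower}, since $\Pro_C(d=A)\le a_{A,C}$. For the upper bound, use the budget with $p_{A,C}=(1-\epsilon)a_{A,C}$ and $p_{A',C}=\epsilon\,a_{A',C}/|\cP|$ for $A'\ne A$, and let $\epsilon,\zeta\to0$. The function $\Phi_A$ is convex and, by Lemma~\ref{lem:one}(i), finite on positive arrays. Hence it is continuous there.
\end{proof}

\begin{remark}
The choice $p=a/|\cP|$ gives one test for all configurations. Following any $\tau$ by $\sigma_{\log|\cP|}$ on fresh data shows that $v_A(|\cP|z)\le v_A(z)+B\log(K|\cP|)$. So this test satisfies
\[
\Exp_A[T^*]\le\kappa\inf_{\Delta_{\alpha,\beta}(\cP)}\Exp_A[T]+B\log(K|\cP|)\qquad\text{for every }A\in\cP .
\]
This recovers optimality in the sense of \citet{sf17} at arbitrary rates, and in the sense of \citet{ls} when $\gamma|\log(\alpha\wedge\beta)|$ is bounded.
\end{remark}

\begin{remark}\label{rem:order}
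For rules that declare a member of $\cP$, the order $\alpha+\beta$ in Theorem~\ref{th:norm} cannot be improved in general. Let $\cP=\cP_m$ and $\beta\le\alpha/2$. If $d\in\cP_m$, the two errors coincide and have probability at most $\beta$. The test therefore remains in $\Delta_{\alpha,\beta}(\cP_m)$ if, with probability $\alpha-\beta\ge\gamma/3$, we stop at time $1$ and declare $[K]$ instead. Once $\Exp_A[T]\ge4$, this multiplies it by at most $1-\gamma/4$.
\end{remark}

\subsubsection{Local rules}

\begin{theorem}\label{th:local}
Let $\cP=\cP_{\ell,u}$ and let $s\ge1$ be an integer. Suppose that each $\lambda^k(1)$ has a finite moment of order $s\vee2$ under both hypotheses. Let $r\ge\lfloor(s+1)^2/4\rfloor$; if $\cP$ is $\cP_1$, $\cP_{K-1}$ or $\cP_{0,K}$, it is enough that $r\ge s$. For all sufficiently small $\gamma$ and every positive budget $p$, the weights of the local rule of order $r$ can be chosen so that $(T^*,d^*)\in\Delta_{\alpha,\beta}(\cP)$ and
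\[
\Exp_A[T^*]\le\frac1{1-3\gamma}\,\inf_{(T,d)\in\Delta(p)}\Exp_A[T]+\frac{M}{|\log\gamma|^{s/2}}\qquad\text{for every }A\in\cP .
\]
\end{theorem}

\begin{proof}
Choose the weights by Proposition~\ref{prop:cal}(b), with $\zeta=\delta$. In view of Theorem~\ref{th:lower}, it suffices to show that $R_A\le M|\log\gamma|^{-s/2}$. Note that every threshold satisfies
\[
c_{A,C}\ge\log(\delta/\gamma)\ge\tfrac23|\log\gamma| .
\]

Before stopping, $\|W_n\|\ge\|[W_n]_r\|>1$, so the sum in \eqref{R} vanishes. On $\{d^*=A\}$ we have $h([W_{T^*}]_r)\le0$. Since $v$ is nondecreasing,
\[
h^+(W_{T^*})\le\bigl|W_{T^*}-[W_{T^*}]_r\bigr|\le M\xi ,
\]
where $\xi$ is the $(r+1)$th largest of the numbers $\cL_{A,C}W_{T^*}^{C}$, and $\xi=0$ if $A$ has at most $r$ neighbors. All these numbers are at most one. So if $e^{-i}<\xi\le e^{1-i}$, there are $r+1$ neighbors with
\begin{equation}\label{window}
-\log Z_n^{A,C}\in[c_{A,C},\,c_{A,C}+i]
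\end{equation}
at the time $n=T^*$.

Put $\lambda^0=0$. For a neighbor $C$ we have $-\log Z^{A,C}=\lambda^k-\lambda^j$ with $k\in A\cup\{0\}$ and $j\in A^c\cup\{0\}$. Regard $C$ as the edge $kj$ of a graph on $\{0,\dots,K\}$. This graph is bipartite: it is a star if $\ell<|A|<u$, and otherwise $0$ is joined to only one of $A$ and $A^c$. The linear forms $\lambda^k-\lambda^j$ of a set of edges have rank $\sum_cs_c$, where its connected components have $s_c+1\ge2$ vertices. The number of these edges is at most
\[
\sum_c(s_c+1)^2/4\le\Bigl(\sum_cs_c+1\Bigr)^2\big/4 .
\]
Hence any $r+1$ neighbors include $s+1$ with linearly independent forms. In the three special cases the graph is a star, and all forms are linearly independent.

For $s+1$ such neighbors, cover the box defined by \eqref{window} with $i^{s+1}$ unit cubes. By Lemma~\ref{lem:green}, the expected number of times $n$ at which \eqref{window} holds for all of them is at most $Mi^{s+1}|\log\gamma|^{-s/2}$. Summing over the choices of neighbors and over $i$,
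\[
R_A\le M|\log\gamma|^{-s/2}\sum_{i\ge1}e^{-i}i^{s+1}. \qedhere
\]
\end{proof}

\subsection{Identical streams and a known number of signals}

Here a single weight suffices. Let
\[
N^*=\inf_{(T,d)\in\Delta_{\alpha,\beta}(\cP_m)}\ \max_{A\in\cP_m}\Exp_A[T].
\]

\begin{corollary}\label{cor:minimax}
Suppose that the streams are identical and $\cP=\cP_m$. With a suitable common weight, the norm rule belongs to $\Delta_{\alpha,\beta}(\cP_m)$ and $\Exp_A[T^*]\le N^*/(1-3\gamma)$ for all $A$. Under the assumptions of Theorem~\ref{th:local}, the same holds for the local rule of order $r$, with the additional term $M|\log\gamma|^{-s/2}$.
\end{corollary}

\begin{proof}
Under $\Pro_C$, declaring another member of $\cP_m$ is an error of both types. So every test in the class satisfies
\begin{equation}\label{average}
\frac1{|\cP_m|}\sum_A\sum_{C\ne A}\Pro_C(d=A)\le\alpha\wedge\beta .
\end{equation}
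If all nonzero weights equal $w$, then $v_A(w_A)$ does not depend on $A$. Averaging Theorem~\ref{th:lower} over $A$ gives $v_A(w_A)-w(\alpha\wedge\beta)\le\kappa N^*$.

For the local rule, apply Proposition~\ref{prop:cal}(b) with $p_{A,C}=(\alpha\wedge\beta)/(m(K-m))$ on the pairs of neighbors, which form one orbit, and bound $R_A$ as before. For the norm rule, repeat the proof of part (a) with the single unknown $w$ and the single target $\alpha\wedge\beta$ for $\sum_C\pi_{A,C}=\Pro_A(d^*\ne A)$.
\end{proof}

Consider the differences $\lambda^k(n)-\lambda^j(n)$, where $k$ is among the $m$ streams with the largest log-likelihood ratios and $j$ is not. We say that a test \emph{uses $r$ differences} if its decision to stop at time $n$ is a function of $n$, of the $r$ smallest of these differences, and of the pairs $(k,j)$ that produce them. The local rule of order $r$ with a common positive threshold is such a test. The case $r=1$ includes the gap rule, even with a time-varying threshold.

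\begin{theorem}\label{th:sharp}
Let $f_0^k=\mathcal N(0,1)$ and $f_1^k=\mathcal N(\theta,1)$ for all $k$, with $\theta\ne0$. Let $\alpha=\beta$ and $\max\{m,K-m\}\ge r+1$. For all sufficiently small $\alpha$, every test in $\Delta_{\alpha,\alpha}(\cP_m)$ that uses $r$ differences satisfies
\[
\max_{A\in\cP_m}\Exp_A[T]\ge N^*+M^{-1}|\log\alpha|^{-r/2}.
\]
\end{theorem}

\begin{proof}
By symmetry, assume $K-m\ge r+1$. We may also assume $\Exp_A[T]<\infty$ for all $A$.

\emph{Step 1: reduction to $R_A$.} The local rule of order $m(K-m)$ discards nothing, so its $R_A$ is zero. Calibrating it as in Corollary~\ref{cor:minimax} gives a common weight $w\in[\alpha^{-2/3},M/\alpha]$ on the pairs of neighbors such that
\[
N^*\le v(w_A)-w\alpha+M\alpha^{1/3}.
\]
Apply \eqref{identity}, with these weights, to the given test. Since $\Exp_A|W_T|\le M/\alpha$, Lemma~\ref{lem:one}(i) and the concavity of $\log^2(e+x)$ give $\Exp_A[V(W_T)^2]\le M|\log\alpha|^2$. By the Cauchy--Schwarz inequality, the last term of \eqref{identity} is at most $M\alpha^{1/2}|\log\alpha|$. Averaging over $A$ and using \eqref{average},
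\begin{equation}\label{step1}
\max_A\Exp_A[T]\ge N^*+\min_AR_A-M\alpha^{1/3}.
\end{equation}

\emph{Step 2: the $(r+1)$th coordinate affects the norm.} Fix $A$, $k_0\in A$ and distinct $j_1,\dots,j_{r+1}\notin A$. Let $C_i$ be obtained by swapping $k_0$ and $j_i$. Identify $\mathbb R^{r+1}$ with the vectors supported on $C_1,\dots,C_{r+1}$. Choose $b>0$ with $\|(b,\dots,b,0)\|=1$.

Raising the last coordinate to $b/2$ does not decrease the integrand $h^+(zZ_1)$ in \eqref{bellman}. It changes it from zero to a positive value when $Z_1^{C_i}\le1$ for $i\le r$ and $Z_1^{C_{r+1}}$ is large, which has positive probability. So $h$ becomes positive, that is, $\|(b,\dots,b,b/2)\|>1$.

By continuity, there are $\epsilon\in(0,1/2)$, a compact cube $I\subset(0,\infty)^r$ and compact intervals $J_0,J_1\subset(0,\infty)$, all with nonempty interior, with the following properties. The norm is at most $1-2\epsilon$ on $I\times J_0$ and at least $1+2\epsilon$ on $I\times J_1$. Moreover, both intervals lie below all coordinates of the points of $I$. Let $\Lambda\ge2$ bound the norm on both boxes.

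\emph{Step 3: events on which the test incurs a loss.} Let $y_n=(W_n^{C_1},\dots,W_n^{C_{r+1}})$. For $i=0,1$, let $E_{n,i}$ be the event that
\begin{enumerate}
\item[(1)] $y_n\in I\times J_i$;
\item[(2)] the other coordinates of $W_n$ sum to less than $\epsilon\wedge\min(J_0\cup J_1)$;
\item[(3)] $\cL_{A,C_1}W_{n'}^{C_1}>\Lambda+1$ for all $1\le n'<n$.
\end{enumerate}
These events are disjoint, because $\|W_n\|<\Lambda+1<\|W_{n'}\|$ on $E_{n,i}$. For large $w$, on $E_{n,i}$ the top $m$ streams form $A$, and the $r$ smallest differences are those of $C_1,\dots,C_r$. So there is a Borel set $I_n\subset I$ such that, on $E_{n,i}\cap\{T\ge n\}$, we have $T=n$ exactly when $y_n\in I_n\times J_i$. Let
\[
F_n=\bigl(E_{n,1}\cap\{y_n\in I_n\times J_1\}\bigr)\cup\bigl(E_{n,0}\cap\{y_n\notin I_n\times J_0\}\bigr).
\]
On $F_n$ the test either stops at a norm above $1+\epsilon$, at or before time $n$, or continues at a norm below $1-\epsilon$. By Lemma~\ref{lem:one}(ii),
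\begin{equation}\label{step3}
R_A\ge\epsilon\Bigl(\sum_n\Pro_A(F_n)-2\alpha\Bigr).
\end{equation}

\emph{Step 4: the probability of these events.} Put $D=\theta^2/2$ and $t=\log w$, and consider $n$ with $|2Dn-t|\le\sqrt t$. Under $\Pro_A$, the $Y^k(n)$ are independent $\mathcal N(Dn,2Dn)$ variables, and the coordinates of $W_n$ are $\exp\{t-Y^k(n)-Y^j(n)\}$, $k\in A$, $j\notin A$.

Require $|Y^{k_0}(n)-Dn|\le\sqrt n$. Then (1) forces $|Y^{j_i}(n)-Dn|\le M_1\sqrt n$ for a constant $M_1\ge1$, and in this range each $Y^{j_i}(n)$ has density at least $M^{-1}n^{-1/2}$. Require also $Y^k(n)\ge Dn+(M_1+1)\sqrt n$ for all remaining streams. Both requirements have probability bounded away from zero. Together with (1), they make the other coordinates of $W_n$ at most $Me^{-\sqrt n}$, which gives (2) for large $t$.

Now condition on all the $Y^k(n)$. The variables $\log W_{n-i}^{C_1}$, $1\le i<n$, form a Gaussian bridge. Their correlations are nonnegative, their means are at least $Di-M$ for large $t$, and their variances lie between $2D$ and $4Di$. By the inequality of \citet{slepian}, nonnegatively correlated Gaussian variables all exceed given levels with probability at least the product of the individual probabilities. Here each factor is at least $M^{-1}$, and at least $1-Me^{-i/M}$. So (3) has conditional probability at least $M^{-1}$.

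Thus the law of $y_n$, restricted to (2) and (3), has density at least $M^{-1}n^{-(r+1)/2}$ on $I\times(J_0\cup J_1)$. Whatever $I_n$ is, $\Pro_A(F_n)\ge M^{-1}t^{-(r+1)/2}$. There are at least $M^{-1}\sqrt t$ such times $n$, and $t$ is of order $|\log\alpha|$. The theorem follows from \eqref{step1} and \eqref{step3}.
\end{proof}

\begin{remark}
In this model $N^*=O(|\log\alpha|)$. By Corollary~\ref{cor:minimax}, Remark~\ref{rem:atoms} and Theorem~\ref{th:sharp}, for $K\ge3$ the gap rule with its best threshold exceeds $N^*$ by an amount of exact order $|\log\alpha|^{-1/2}$. The local rule of order two exceeds it by $O(|\log\alpha|^{-1})$, so for small $\alpha$ it is strictly faster under every configuration. For $m=1$ and $K\ge r+2$, the best excess with $r$ differences has exact order $|\log\alpha|^{-r/2}$.
\end{remark}

\section{Implementation in polynomial time}\label{sec:poly}

In this section $\cP=\cP_{\ell,u}$. The \emph{cost} of a test is the number of arithmetic operations and simulated log-likelihood ratio increments that it uses at each time. Its weights are regarded as computed in advance.

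\begin{theorem}\label{th:mc}
Let $\varepsilon\in(0,1)$ and let $p$ be a positive budget. In each case below there is a test $(T^*,d^*)\in\Delta_{\alpha,\beta}(\cP)$, of cost at most $(2K/\varepsilon)^B$, such that
\[
(1-\varepsilon)\,\Exp_A[T^*]\le\frac1{1-3\gamma}\inf_{(T,d)\in\Delta(p)}\Exp_A[T]+\chi\qquad\text{for every }A\in\cP .
\]
\begin{enumerate}
\item[(a)] The streams are identical, $p$ is invariant, and $\chi=0$.
\item[(b)] The streams are arbitrary, $\delta\le1/2$, and $\chi=BK^3\delta\le BK^5\gamma^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first estimate $v=v_A$. By \eqref{chernoff}, the event that $Y^k(n)\ge n|\log\rho|$ for all $k$ fails with probability at most $K\rho^{n/2}$. On this event, $V(zZ_n)\le|z|\rho^n$. Also, Lemma~\ref{lem:one}(i) gives $v(z)^4\le B(K+|z|)$, so $\Exp_A[V(zZ_n)^4]\le B(K+|z|)$. By the Cauchy--Schwarz inequality,
\[
\Exp_A[V(zZ_n)^2]\le B(K+|z|)^2\rho^{n/4}.
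\]
Choose $G=B_1K$ so that $h(z)>0$ whenever $|z|>G$. For $|z|\le G$, Lemma~\ref{lem:mlp} gives an estimator $\hat v(z)\ge1$ with root mean square error at most $\varepsilon$. It uses at most $(2K/\varepsilon)^B$ simulated transitions and evaluations of $|\cdot|$.

In (a), put invariant weights on all pairs. They depend only on $|A|$, $|A\setminus C|$ and $|C\setminus A|$. So $|W^A|$ is a bilinear form in the elementary symmetric polynomials of $(e^{-\lambda^k})_{k\in A}$ and of $(e^{\lambda^k})_{k\notin A}$, and takes $O(K^2)$ operations. In (b), put weights on pairs of neighbors only, with the same operation count.

Say that $A$ \emph{passes} at time $n$ if $|W_n^A|\le G$ and $|W_n^A|\le\hat v(W_n^A)$, with fresh simulations each time. In (a), examine the set of the top $j$ streams for each $\ell\le j\le u$. Stop when one of these sets passes, and declare the smallest that does. In (b), stop when any set passes. The weights from Proposition~\ref{prop:cal}(b) exceed $G$, so by \eqref{product} only the maximum likelihood set can pass. The cost bound follows.

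Fix $A$ and $n$. In (b), let $A'=A$. In (a), let $A'$ be the examined set of size $|A|$. Exchanging the streams of $A\setminus A'$ with those of $A'\setminus A$ shows that, after relabeling, $W_n^{A'}\le W_n^A$ coordinatewise. Thus, in both cases,
\[
|W_n^{A'}|\le|W_n^A|,\qquad h_{A'}(W_n^{A'})\le h_A(W_n^A).
\]
Since $\hat v\ge1$, the test stops once $|W_n^A|\le1$. So the family is regular with constant $G$.

If the test continues at time $n$, then $A'$ has not passed. If it declares $A$ at time $n$, then $A'=A$ has passed. In either case, the term of \eqref{R} at time $n$ is at most $|\hat v-v_{A'}|(W_n^{A'})\,\ind\{|W_n^{A'}|\le G\}$. The simulations at time $n$ are independent of $\{T^*\ge n\}$ and of the data, so $R_A\le\varepsilon\,\Exp_A[T^*]$. Now apply Proposition~\ref{prop:cal}, with $\zeta=(1-3\gamma)^{-1}-\kappa$, and Theorem~\ref{th:lower}.
\end{proof}

For identical streams, the factor $1/(1-3\gamma)$ can be removed at a cost polynomial in $1/\alpha$ and $1/\beta$. The resulting test may declare a set outside $\cP$, as Remark~\ref{rem:order} requires. Recall that relabeling the streams at random makes any test invariant, and replaces $\Exp_A[T]$ by its average over the sets of size $|A|$.

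\begin{theorem}\label{th:exact}
Suppose that the streams are identical, and let $\alpha,\beta,\varepsilon\in(0,1)$. For every invariant $(T,d)\in\Delta_{\alpha,\beta}(\cP)$ there is a test $(T^*,d^*)\in\Delta_{\alpha,\beta}(\cP)$, of cost at most $(2K/(\alpha\beta\varepsilon))^B$, with $\Exp_A[T^*]\le\Exp_A[T]+\varepsilon$ for all $A\in\cP$.
\end{theorem}

\begin{proof}
Describe an invariant test by the vector $x=(t_j,e_j,e_j')_{\ell\le j\le u}$ of its expected sample sizes and its two error probabilities when there are $j$ signals. Let $\omega\ge K+1$, and let $n_0$ be the least integer with $K\rho^{n_0}\le\omega^{-3}$. The \emph{sign test} declares the streams with positive log-likelihood ratio. By \eqref{chernoff}, after $n$ observations it errs with probability at most $K\rho^n$.

Let $y=(c_j,b_j,b_j')_j$, where $c$ is a probability vector and $b_j,b_j'\in[0,\omega]$. Consider the risk $y\cdot x+\omega^{-1}\sum_jt_j$. Divided by $\sum_j(c_j+\omega^{-1})\in[1,2]$, it is a Bayes risk with unit sampling cost, an exchangeable prior, and losses at most $2\omega^2$. Under the prior mixture, $X_n=(\lambda^k(n))_k$ is a Markov chain. Let $g(X_n)$ be the least posterior expected loss, $v$ the optimal risk when at least one more observation is taken, and $V=g\wedge v$.

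For each $j$, the posterior probabilities of $\{|A|=j,\,d\subset A\}$ and $\{|A|=j,\,A\subset d\}$ do not decrease when a stream in $d$ is replaced by one outside $d$ with a larger log-likelihood ratio. So $g$ is attained at a set of top streams. These probabilities are given by elementary symmetric polynomials in the $e^{\lambda^k}$. The same polynomials allow us to draw $A$ from the posterior, first its size and then one stream at a time. Hence evaluating $g$ and simulating a transition take time polynomial in $K$.

From any state, the sign test on $n$ new observations shows that $\Exp[g(X_n)]\le2\omega^2K\rho^n$. So $\Exp[V(X_n)^2]\le4\omega^4K\rho^n$, and Lemma~\ref{lem:mlp} gives an estimator $\hat v$ with error $1/\omega$ at cost $\omega^B$. Stop when $g\le\hat v$, or at time $n_0$ at the latest, and take an optimal decision. By the martingale argument of Lemma~\ref{lem:one}(iii), the Bayes risk of this invariant test exceeds the minimum by at most $n_0/\omega+\Exp[g(X_{n_0})]\le(n_0+2)/\omega$.

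Truncate the given test at $n_0$, using the sign test if it has not stopped, and let $x^\circ$ be its vector. Its error probabilities are at most $\alpha+\omega^{-3}$ and $\beta+\omega^{-3}$. For every $y$, the test just constructed satisfies
\[
y\cdot(x-x^\circ)\le\epsilon_1:=\{2(n_0+2)+(K+1)n_0\}/\omega .
\]
The set of all $y$ is compact and convex. By the minimax theorem, some finite mixture of these tests satisfies $y\cdot(x-x^\circ)\le2\epsilon_1$ for all $y$. Taking $b=b'=0$ gives $t_j\le t_j^\circ+2\epsilon_1$ for all $j$. Taking a single $b_j$ or $b_j'$ equal to $\omega$ shows that its error probabilities are at most $\alpha+\epsilon_2$ and $\beta+\epsilon_2$, where $\epsilon_2=\omega^{-3}+(n_0+2\epsilon_1)/\omega$.

Finally, with probability $q=2\epsilon_2/(\alpha\wedge\beta)$, use the sign test at time $n_0$ instead. If $q\le1$, its error probabilities are at most $(\alpha\wedge\beta)/2$, so the resulting test is in $\Delta_{\alpha,\beta}(\cP)$. Its expected sample sizes exceed those of $(T,d)$ by at most $2\epsilon_1+qn_0$. Since $n_0\le B\log\omega$, this is at most $\varepsilon$, and $q\le1$, when $\omega$ is a large enough power of $2K/(\alpha\beta\varepsilon)$.
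\end{proof}

\begin{corollary}\label{cor:poly}
Suppose that the streams are identical, and let $\alpha,\varepsilon\in(0,1)$. For every invariant $(T,d)\in\Delta_{\alpha,\alpha}(\cP)$ there is a test in the same class, of cost at most $(2K/\varepsilon)^B$, with $\Exp_A[T^*]\le(1+\varepsilon)\Exp_A[T]$ for all $A\in\cP$.
\end{corollary}

\begin{proof}
If $\alpha\le\varepsilon/24$, apply Theorem~\ref{th:mc}(a) to the test's own budget, with $\varepsilon/4$ in place of $\varepsilon$. Otherwise apply Theorem~\ref{th:exact}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that one norm, the same at all error levels, yields sequential multiple tests that are optimal within a factor $1+O(\alpha+\beta)$, uniformly in the number of streams, the prior information and the distributions. The gap and gap-intersection rules are the one-term approximations of these tests. Adding terms gives optimality to every order in $1/|\log(\alpha+\beta)|$, and for Gaussian streams the additional terms are necessary.

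Several limitations remain. The weights are obtained from existence arguments, and we have not bounded the cost of computing them. For identical streams and a known number of signals there is only one weight, but for non-identical streams there may be exponentially many. The exponent $B$ in Section~\ref{sec:poly} grows as $\rho\to1$, so the local rules are likely to be the more practical ones. We also do not know whether Theorem~\ref{th:exact} holds for non-identical streams, or with a cost polynomial in $|\log\alpha|$ and $|\log\beta|$.

\appendix
\section{Two lemmas}

\subsection{Visits of a random walk to a distant cube}

\begin{lemma}\label{lem:green}
Let $S_n=(S_n^0,\dots,S_n^s)$, $s\ge1$, consist of linearly independent linear combinations of $K$ independent random walks with nondegenerate increments. Suppose that $S_1^0$ has mean $\mu>0$ and a finite moment of order $q=s\vee2$. Then, for all $x\in\mathbb R^{s+1}$ with $x_0\ge4$,
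\[
\sum_{n\ge1}\Pro\bigl(S_n\in x+[0,1]^{s+1}\bigr)\le Mx_0^{-s/2}.
\]
\end{lemma}

\begin{proof}
We use two classical facts \citep[Chapter III]{petrov}. A random walk with nondegenerate increments lies at time $n$ in any interval of fixed length with probability at most $Mn^{-1/2}$. Also, $\Exp|S_n^0-\mu n|^q\le Mn^{q/2}$.

Choose $s+1$ of the walks whose coefficients in $S$ form an invertible matrix, and condition on the others. The first fact shows that $S_n$ lies in any unit cube with probability at most $Mn^{-(s+1)/2}$.

Let $y_n=(|x_0-\mu n|-1)^+$, and split $S_n$ into independent sums of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ steps. On the event of interest, coordinate $0$ of one of these sums deviates from its mean by at least $y_n/2$. Condition on that sum and apply the cube bound to the other. With the second fact, this gives
\[
\Pro\bigl(S_n\in x+[0,1]^{s+1}\bigr)\le Mn^{-(s+1)/2}\min\{1,\,n^{q/2}y_n^{-q}\}.
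\]
For $n\le x_0/(2\mu)$ we have $y_n\ge x_0/4$, and for $n>2x_0/\mu$ we have $y_n\ge\mu n/4$. Since $q\ge s$, each of these ranges contributes at most $Mx_0^{-(q+s-1)/2}$. In the middle range the minima sum to at most $M\sqrt{x_0}$, so it contributes at most $Mx_0^{-s/2}$.
\end{proof}

\subsection{A multilevel estimator}

The estimator below is the multilevel fixed-point scheme of \citet{bjkk}. We include a proof in the undiscounted form that we need.

\begin{lemma}\label{lem:mlp}
Let $(X_n)$ be a Markov chain. Let $g\ge0$, $v\ge1$ and $V=g\wedge v$ satisfy $v(x)=1+\Exp_x[V(X_1)]$. Suppose that $\Exp_x[V(X_n)^2]\le H(x)^2\varrho^n$ for all $x$ and $n\ge0$, where $H\ge1$ and $0<\varrho<1$. For $\varepsilon\in(0,1)$ there is an estimator $\hat v(x)\ge1$ of $v(x)$ with root mean square error at most $\varepsilon$. It uses at most $(2H(x)/\varepsilon)^b$ simulated transitions and evaluations of $g$, where $b$ depends only on $\varrho$.
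\end{lemma}

\begin{proof}
Let $\nu=\varrho^{1/8}$ and $\Psi(x)^2=\sum_{n\ge0}\nu^{-4n}\Exp_x[V(X_n)^2]$. Then
\[
V\le\Psi\le H(1-\varrho^{1/2})^{-1/2},\qquad\Exp_x[\Psi(X_1)^2]\le\nu^4\Psi(x)^2 .
\]
Fix an integer $Q$ and put $v_0=1$. For $i\ge1$, let $v_i(x)$ be one plus the sum, over $0\le j<i$, of the averages of $Q^{i-j}$ independent copies of $\xi_j$. Here $X_1$ is drawn from $x$,
\[
\xi_0=g(X_1)\wedge1,\qquad\xi_j=g(X_1)\wedge v_j(X_1)-g(X_1)\wedge v_{j-1}(X_1)\quad(j\ge1),
\]
and each recursive call uses new simulations.

We show by induction that $v_i(x)$ has root mean square error at most $\nu^i\Psi(x)$. This holds for $i=0$, as $v(x)-1=\Exp_x[V(X_1)]\le\Psi(x)$. For $i\ge1$, the means telescope to $\Exp[v_i(x)]=1+\Exp_x[(g\wedge v_{i-1})(X_1)]$. So the bias is at most $\nu^{i-1}\Exp_x[\Psi(X_1)]\le\nu^{i+1}\Psi(x)$. The $L^2$ norm of $\xi_j$ is at most $2\nu^{j-1}\Psi(x)$, by the induction hypothesis for $j\ge1$ and by $g\wedge1\le V$ for $j=0$. The total error is therefore at most
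\[
\nu^i\Psi(x)\Bigl\{\nu+\frac2\nu\sum_{l\ge1}(\nu\sqrt Q)^{-l}\Bigr\},
\]
and the bracket is at most one for a large enough $Q$ depending only on $\varrho$.

The number $c_i$ of transitions satisfies $c_i\le\sum_{j<i}Q^{i-j}(1+c_j+c_{j-1})$, with $c_0=c_{-1}=0$. By induction, $c_i\le(5Q)^i$. Take the least $i$ with $\nu^iH(x)(1-\varrho^{1/2})^{-1/2}\le\varepsilon$, and put $\hat v=v_i\vee1$.
\end{proof}

\end{document}
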